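\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Computing the Nucleolus of Weighted Voting Games\\ with Small Weights or Small Denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the nucleolus of a weighted voting game with $n$ players, $d$ distinct weights and largest weight $\Delta$ in time $\Delta\cdot\mathrm{poly}(d,\log n)$. Earlier algorithms are polynomial in $\Delta$ and $n$. For arbitrary binary weights, we compute it in time linear in any given bound on its denominator and polynomial in the input length. Both linear factors are essentially optimal under the Strong Exponential Time Hypothesis. Unless $\mathcal P=\mathcal{NP}$, the bound on the denominator has to be given, and the nucleolus has no additive fully polynomial approximation scheme.
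\end{abstract}

\section{Introduction}

A cooperative game consists of a set $N$ of $n$ players and a function $\nu$ that records what each coalition can earn on its own. When all players work together, they have to agree on a division of $\nu(N)$. Schmeidler's \emph{nucleolus}~\cite{Schmeidler} is the division that treats the least satisfied coalition as well as possible, then does the same for the next one, and so on. The definition involves all $2^n$ coalitions, so the cost of computing the nucleolus depends on the structure of the game.

This paper is about \emph{weighted voting games}. Each player has a non-negative integral weight. A coalition \emph{wins}, and has value $1$, if its total weight reaches a threshold $W$. All other coalitions have value $0$. Such games describe votes among shareholders or political parties. The number $d$ of distinct weights can be far below $n$, so we let the input consist of the distinct weights, their multiplicities and $W$, all in binary. We write $L$ for its length and $\Delta$ for the largest weight.

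\subsection{Our Results}

Pashkovich~\cite{Pashkovich} proved that the nucleolus of a weighted voting game can be computed in time polynomial in $n$, $\Delta$ and $W$. Theorem~\ref{th:main} strengthens this in three ways.

First, we obtain the running time $\Delta\cdot\mathrm{poly}(d,\log n)$. Since $d\le\Delta+1$, this is polynomial in $\Delta$ and $\log n$, an exponential improvement in the number of players. If the players are listed one by one, the nucleolus is found with $O(n)+\Delta^{O(1)}$ operations. There is a gain even when all weights differ, as the algorithm uses at most $O(n^3W\log n)+L^{O(1)}$ arithmetic operations. It is also enough that the game \emph{has} a representation with small weights. That representation need not be the given one.

Second, small weights can be traded for a small output. Let $D$ be the least common denominator of the entries of the nucleolus. Given any $D_0\ge D$, we compute the nucleolus exactly in time $D_0\cdot L^{O(1)}$, however large the weights are.

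Third, the problem is fixed-parameter tractable in $d$.

One would like to improve the linear factors, to dispense with the knowledge of $D_0$, or to approximate the nucleolus when $D$ is large. Theorem~\ref{th:lower} gives a conditional negative answer to each of these questions. We make no optimality claim for the polynomial factors in $d$ and $\log n$.

\subsection{History of the Problem}

Elkind, Goldberg, Goldberg and Wooldridge~\cite{EGGW} showed that computing the nucleolus is $\mathcal{NP}$-hard for binary weights. It is already hard to decide whether a payoff is zero, which excludes multiplicative, but not additive, approximation. For the least core they gave a pseudo-polynomial algorithm and an approximation scheme, and they asked for a pseudo-polynomial algorithm for the nucleolus. One was proposed by Elkind and Pasechnik~\cite{EP}. Solymosi found a gap in its analysis (see~\cite{Pashkovich}), and the question was settled in~\cite{Pashkovich}.

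That algorithm solves $n$ linear programs, in a relaxation of the scheme of Maschler, Peleg and Shapley~\cite{MPS}. Separation amounts to finding a coalition of minimum excess outside a linear subspace, and is done by dynamic programming modulo many primes. A single separation can fill about $n^4w(N)$ table entries, up to logarithmic factors, where $w(N)\ge W$ is the total weight. K\"onemann and Toth~\cite{KT} extended the method to all games whose minimum excess problem has an integral dynamic program. Ebert and Ellerbrock~\cite{EE} showed that avoiding a subspace is equivalent to requiring one integral linear form to be non-zero, and we use their reformulation. For another recent application of subspace avoidance see~\cite{LXF}. All these algorithms rest on a sequence of linear programs with exact separation.

\subsection{Our Approach}

We replace the sequence of linear programs by one run of a cutting plane method. At each query point we look for \emph{two} coalitions of approximately minimum excess. Either they give a cut that shrinks the search region, or they prove that their excesses at the nucleolus are equal. In the second case we learn an exact linear equation, although we never learn the common excess. For this reason approximate answers suffice, with an error of order $1/(dD)$.

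Lowering the dimension when the search region becomes thin is an idea of Gr\"otschel, Lov\'asz and Schrijver~\cite{GLS}. Our count of oracle calls is amortized over all dimensions, as in the work of Jiang~\cite{Jiang}. These authors find their equations by lattice reduction, whereas we read them off the two coalitions. The query points come from the method of inscribed ellipsoids of Tarasov, Khachiyan and Erlikh~\cite{TKE}. The coalitions are found with standard knapsack techniques, which are credited where they are used.

\section{Preliminaries}

Let $(N,\nu)$ be a game with $n\ge2$ players, rational values and $\nu(N)=1$. As in~\cite{Pashkovich}, an \emph{allocation} is a vector $x\in\R^N_+$ with $x(N)=1$. The \emph{excess} of $S\subseteq N$ is $x(S)-\nu(S)$, and $\Theta(x)$ lists the $2^n$ excesses in non-decreasing order. The \emph{nucleolus} $\eta$ is the unique allocation for which $\Theta$ is lexicographically maximal~\cite{Schmeidler}.

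For weighted voting games we assume $1\le W\le w(N)$, the other cases being trivial. Some authors also require $x_i\ge\nu(\{i\})$. This matters only if a single player wins, and then at most one allocation is left.

We fix a partition of $N$ into \emph{types} $N_1,\ldots,N_d$, of sizes $n_1,\ldots,n_d\geq1$, such that $\nu(S)$ depends only on the \emph{profile} $(|S\cap N_i|)_{i=1}^d$ of $S$. In an arbitrary game the types can be singletons. In a weighted voting game they are the classes of players of equal weight. By uniqueness, $\eta$ is constant on each type. We therefore work with vectors in $\R^d$, whose $i$-th entry is the payoff of one player of type $i$. With $\bar n:=(n_1,\ldots,n_d)$, an allocation is now a vector $x\in\R^d_+$ with $\ip{\bar n}{x}=1$. The excess of a profile $z$ is
\[
e(z,x):=\ip{z}{x}-\nu(z).
\]
Every profile has Euclidean norm $\|z\|\le n$. We write $D$ for the least positive integer with $D\eta\in\Z^d$.

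\begin{theorem}[Main Theorem]\label{th:main}
Consider a weighted voting game with $n$ players, $d$ distinct weights, largest weight $\Delta$, threshold $W$ and encoding length $L$. Its nucleolus can be computed deterministically within each of the following bounds.
\begin{enumerate}[(i)]
\item With
\[
O\big(d^2\log n\cdot\min\{n,\,d\log n\}\cdot\min\{W,\,d\Delta\}\big)+L^{O(1)}
\]
arithmetic operations on numbers of $L^{O(1)}$ bits. Here $W$ may be replaced by the threshold of any integral representation of the same game, and $\Delta$ by the largest weight of any integral representation that is constant on each type. These representations need not be known.
\item In time $D_0\cdot L^{O(1)}$, if an integer $D_0\ge D$ is given.
\item In time $d^{O(d)}\cdot L^{O(1)}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:lower}
The following holds for weighted voting games, even if the players are listed one by one.
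\begin{enumerate}[(i)]
\item Under the Strong Exponential Time Hypothesis (SETH), there is no $\varepsilon>0$ such that the nucleolus can be computed in time $(\Delta+W+D_0)^{1-\varepsilon}n^{O(1)}$, even if $D_0\ge D$ is given.
\item Unless $\mathcal P=\mathcal{NP}$, no algorithm that receives only the game computes the nucleolus in time polynomial in $n$, $L$ and $D$.
\item For every constant $\alpha<1/2$, it is $\mathcal{NP}$-hard to find $x\in\R^N$ with $\sum_{i\in N}|x_i-\eta_i|\le\alpha$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:scheme} reduces the computation of the nucleolus of any game to an approximate optimization problem. Section~\ref{sec:algorithm} solves that problem for weighted voting games and proves Theorem~\ref{th:main}. Theorem~\ref{th:lower} is proved in Section~\ref{sec:lower}.

\section{A Cutting Plane Scheme for Cooperative Games}\label{sec:scheme}

Call $\gamma\in\{1,\frac12,\frac13,\ldots\}$ a \emph{gap} of the game if any two different excesses at $\eta$ differ by at least $\gamma$, and every non-zero entry of $\eta$ is at least $\gamma$. Every game has a gap. In a weighted voting game, $1/D_0$ is a gap for every integer $D_0\ge D$.

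The scheme accesses the game only through the following problem.

\begin{quote}
\textbf{Avoidance problem with error $\delta$.} We are given an allocation $x$, a vector $a\in\Z^d$ and a set $F$ of at most two integers, such that some profile $z$ has $\ip{a}{z}\notin F$. Among these profiles, find one whose excess $e(z,x)$ is within $\delta$ of the minimum, and report $\nu(z)$.
\end{quote}

\begin{theorem}\label{th:scheme}
Given a gap $\gamma$, the nucleolus can be computed by solving $O(d\log(n/\gamma))$ avoidance problems with error $\gamma/(1000d)$. The remaining work, and the encoding length of these problems, is polynomial in $d$, $\log(n/\gamma)$ and the largest encoding length of a value of $\nu$.
\end{theorem}

\subsection{Free Profiles}

Let $A$ be an affine subspace of $\{y\in\R^d:\ip{\bar n}{y}=1\}$ with $\eta\in A$ and $\dim A\ge1$. Let $V$ be the linear space parallel to $A$. A profile is \emph{free} if it is not orthogonal to $V$, that is, if its excess is not constant on $A$. At least one of the unit vectors $\mathbf e_i$ is a free profile. Put
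\[
\mu(x):=\min\{e(z,x)\,:\,z\text{ is free}\}.
\]

\begin{lemma}\label{lem:mu}
Every allocation $x\in A$ satisfies $\mu(x)\le\mu(\eta)$.
\end{lemma}
\begin{proof}
Suppose $\mu(x)>\mu(\eta)$. A profile that is not free has the same excess at $x$ and at $\eta$. Hence $\Theta(x)$ and $\Theta(\eta)$ have the same entries below $\mu(\eta)$, with multiplicities, while the value $\mu(\eta)$ occurs fewer times in $\Theta(x)$. So $\Theta(x)$ is lexicographically larger, a contradiction.
\end{proof}

Call $u\in\Z^d$ \emph{small} if $|u_i|\le n_i$ for all $i$. Profiles and their differences are small. Our subspaces will always be given by linearly independent equations with small coefficient vectors. The next lemma encodes such a subspace by one linear form, as in~\cite{EE}.

\begin{lemma}\label{lem:label}
Let $A$ be given by such a system. Every minor of the coefficient matrix is at most $n^d$ in absolute value. In time polynomial in $d$ and $\log n$ one can find $a\in\Z^d$ such that, for all small $u$,
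\[
\ip{a}{u}=0\quad\Longleftrightarrow\quad u\perp V.
\]
If a small $u$ is not orthogonal to $V$, its orthogonal projection onto $V$ has norm at least $n^{-d-1}$.
\end{lemma}
\begin{proof}
A minor is at most $d!\prod_in_i\le d^d(n/d)^d=n^d$ in absolute value. Cramer's rule then gives an integral basis $v_1,\ldots,v_k$ of $V$ with entries bounded by $n^d$. Put $M:=n^{d+1}+1$ and $a:=\sum_jM^{j-1}v_j$. If $u\perp V$, then $\ip au=0$. Otherwise let $j$ be the first index with $\ip{v_j}{u}\ne0$. Since $|\ip{v_j}{u}|<M$, the number $\ip au$ is not divisible by $M^j$, and so it is not zero. The projection of $u$ has norm at least $|\ip{v_j}{u}|/\|v_j\|\ge1/(\sqrt d\,n^d)\ge n^{-d-1}$.
\end{proof}

\subsection{Inscribed Ellipsoids}

For a compact convex set $K$ of dimension $k\ge1$, let $\Phi(K)$ be the largest product of the semi-axes of a $k$-dimensional ellipsoid contained in $K$. For a point put $\Phi(K):=1$. A \emph{center} of $K$ is the center of an ellipsoid $E\subseteq K$ of dimension $k$ with $\Phi(E)\ge0.99\,\Phi(K)$. This notion is affinely invariant.

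If $K$ is a polytope given by rational equations and inequalities, a rational center can be computed in polynomial time. The task is to maximize a log-determinant approximately over an explicit convex set, which the ellipsoid method does~\cite{GLS}; see~\cite{KhT} for a faster algorithm.

For cuts through the center, the next lemma is due to~\cite{TKE}, with a better constant. We include a proof because our cuts are slightly shifted.

\begin{lemma}\label{lem:cut}
Let $x$ be a center of $K$, let $k=\dim K$, and suppose that $h:=\max_{y\in K}\ip{c}{y-x}>0$. If $\ip cx-h/(50k)\le\beta\le\ip cx$, then
\[
\Phi\big(\{y\in K:\ip cy\ge\beta\}\big)\le0.93\,\Phi(K).
\]
\end{lemma}
\begin{proof}
Let $E$ be the ellipsoid that makes $x$ a center. Let $E'$ be a largest ellipsoid in $K_0:=\{y\in K:\ip{c}{y-x}\ge0\}$. We claim that
\begin{equation}\label{eq:tke}
\Phi(K)^2\ge\tfrac{10}{9}\,\Phi(E)\,\Phi(E').
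\end{equation}
The claim is affinely invariant. Diagonalizing both ellipsoids simultaneously and rescaling the axes, we may assume that $E=-t+P\B$ and $E'=t+P^{-1}\B$. Here $\B$ is the unit ball of $\R^k$ and $P$ is a positive diagonal matrix. Then $\Phi(E)\Phi(E')=1$. Let $\lambda$ be the largest entry of $P$.

By convexity, $K$ contains $\frac12(P+P^{-1})\B$. So $\Phi(K)\ge\frac12(\lambda+1/\lambda)$, which proves~\eqref{eq:tke} if $\lambda\ge3/2$.

Suppose $\lambda<3/2$. The point $x=-t$ is not interior to $E'$, so $\|2Pt\|\ge1$ and $\|t\|\ge1/3$. The support function $\sigma$ of $K$ satisfies $\sigma(u)+\ip tu\ge\|Pu\|$ and $\sigma(u)-\ip tu\ge\|P^{-1}u\|$. Thus $\sigma(u)\ge0$, and multiplying the two inequalities gives
\[
\sigma(u)^2\ge\ip tu^2+\|Pu\|\,\|P^{-1}u\|\ge\ip tu^2+\|u\|^2.
\]
Hence $K$ contains $(I+tt^{\mathsf T})^{1/2}\B$, and $\Phi(K)^2\ge1+\|t\|^2\ge10/9$. This proves~\eqref{eq:tke}, and therefore $\Phi(K_0)\le\frac{10}{11}\Phi(K)$.

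Finally, let $v\in K$ attain $h$. Shrinking $\{y\in K:\ip cy\ge\beta\}$ towards $v$ by the factor $1+1/(50k)$ maps it into $K_0$. So its value of $\Phi$ is at most $e^{1/50}\cdot\frac{10}{11}\Phi(K)<0.93\,\Phi(K)$.
\end{proof}

\begin{lemma}\label{lem:slice}
Let $K$ have dimension $k\ge1$ and contain a $k$-dimensional ball of radius $r$ around $\eta$. If $H$ is a hyperplane of the affine hull of $K$ and $\eta\in H$, then $\Phi(K\cap H)\le(6k/r)\,\Phi(K)$.
\end{lemma}
\begin{proof}
For $k=1$ this follows from $\Phi(K)\ge r$. For $k\ge2$, let $E$ be a largest ellipsoid in $K\cap H$. Then $K$ contains a cone with base $E$ and height $r$. Shears preserve $\Phi$, so we may assume that the apex lies above the center of $E$. The cone contains a cylinder of height $r/k$ whose base is $E$ scaled by $1-1/k$. The ellipsoid inscribed in this cylinder gives
\[
\Phi(K)\ge\Big(1-\frac1k\Big)^{k-1}\frac{r}{2k}\,\Phi(E)\ge\frac{r}{6k}\,\Phi(E).\qedhere
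\]
\end{proof}

\subsection{The Scheme}

Put $\delta:=\gamma/(1000d)$ and $r:=\delta/(2n)$. We maintain an affine space $A$ and a polytope $K\subseteq A$ such that
\begin{equation}\label{eq:inv}
\eta\in A\qquad\text{and}\qquad\{y\in A:\|y-\eta\|\le r\}\subseteq K.
\end{equation}
We start with $A:=\{y:\ip{\bar n}{y}=1\}$ and $K:=A\cap[-1,2]^d$, which satisfy~\eqref{eq:inv}. While $\dim A\ge1$, we repeat the following two steps.

\medskip\noindent\textbf{Step 1.} Compute a center $x$ of $K$, and choose a vector $c$ as follows.
\begin{enumerate}[(a)]
\item If $x_i<\delta$ for some $i$ with $\mathbf e_i$ free, put $c:=\mathbf e_i$ and \emph{propose} the equation $y_i=0$.
\end{enumerate}
Otherwise $x$ is an allocation, because $x_i=\eta_i$ whenever $\mathbf e_i$ is not free. Take $a$ from Lemma~\ref{lem:label}. Let $z$ solve the avoidance problem for $F=\{0\}$, and let $z'$ solve it for $F=\{0,\ip az\}$, both with error $\delta$. The second problem is feasible, since $\ip{a}{\bar n-z}=-\ip az$.
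\begin{enumerate}[(a)]\setcounter{enumi}{1}
\item If $e(z',x)\le e(z,x)+2\delta$, put $c:=z+z'$ and propose the equation $e(z,y)=e(z',y)$.
\item If $e(z',x)>e(z,x)+2\delta$, put $c:=z$ and propose nothing.
\end{enumerate}

\noindent\textbf{Step 2.} Compute $h:=\max_{y\in K}\ip{c}{y-x}$. If an equation was proposed and $h\le\gamma/2$, add it to the descriptions of $A$ and $K$. Otherwise add to $K$ a \emph{cut} $\ip cy\ge\beta$ with
\begin{equation}\label{eq:beta}
\ip cx-\frac{h}{50d}\le\beta\le\ip cx-\frac{h}{100d}.
\end{equation}

The coefficient vector of a proposed equation is $\mathbf e_i$ or $z-z'$. It is small and not orthogonal to $V$. So each added equation lowers $\dim A$ by one, and Lemma~\ref{lem:label} continues to apply.

\begin{lemma}\label{lem:inv}
Every iteration preserves~\eqref{eq:inv}. Whenever a cut is added, $h\ge rn^{-d-1}$.
\end{lemma}
\begin{proof}
We first show that in cases (a) and (b)
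\begin{equation}\label{eq:ab}
\ip{c}{\eta-x}\ge s-4\delta
\end{equation}
for a number $s\in\{0\}\cup[\gamma,\infty)$ such that $s=0$ implies that $\eta$ satisfies the proposed equation. In case (a), take $s:=\eta_i$. In case (b), take
\[
s:=\big(e(z,\eta)-\mu(\eta)\big)+\big(e(z',\eta)-\mu(\eta)\big).
\]
Both profiles are free, so each bracket is zero or at least $\gamma$. By Lemma~\ref{lem:mu} we have $e(z,x)\le\mu(\eta)+\delta$, and hence $e(z',x)\le\mu(\eta)+3\delta$. Now~\eqref{eq:ab} follows from
\[
\ip{c}{\eta-x}=e(z,\eta)-e(z,x)+e(z',\eta)-e(z',x).
\]

If $h\le\gamma/2$, then $\eta\in K$ and~\eqref{eq:ab} give $s\le\gamma/2+4\delta<\gamma$. So $s=0$, and the added equation holds at $\eta$. If $h>\gamma/2$, then $\|c\|\le2n$ shows that every $y$ with $\|y-\eta\|\le r$ satisfies
\[
\ip{c}{y-x}\ge-4\delta-2nr=-\frac{\gamma}{200d}\ge-\frac{h}{100d}.
\]
Such a point survives the cut. This settles cases (a) and (b).

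Consider case (c), and let $p\ne0$ be the projection of $z$ onto $V$. Call a free profile $u$ \emph{parallel} if $u-z\perp V$, or equivalently $\ip au=\ip az$. A free profile $u$ that is not parallel has
\begin{equation}\label{eq:far}
e(u,x)\ge e(z',x)-\delta>e(z,x)+\delta\ge\mu(x)+\delta.
\end{equation}
In particular, $\mu(x)$ is attained by a parallel profile $z^\star$.

Let $x^+:=x+rp/\|p\|\in A$. This is an allocation, since the only coordinates that change are at least $\delta$ at $x$. From $x$ to $x^+$, the excess of each parallel profile grows by exactly $r\|p\|\le\delta/2$. No excess drops by more than $rn=\delta/2$. With~\eqref{eq:far} and Lemma~\ref{lem:mu} we obtain
\[
\mu(\eta)\ge\mu(x^+)\ge\mu(x)+r\|p\|.
\]
Since $\eta-x\in V$, it follows that
\[
\ip{z}{\eta-x}=\ip{z^\star}{\eta-x}=e(z^\star,\eta)-\mu(x)\ge r\|p\|.
\]
For $y\in A$ with $\|y-\eta\|\le r$ we have $\ip{z}{y-\eta}=\ip{p}{y-\eta}\ge-r\|p\|$. So $\ip{z}{y-x}\ge0$, and $y$ survives the cut. Finally, $h\ge r\|p\|\ge rn^{-d-1}$ by Lemma~\ref{lem:label}.
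\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:scheme}]
Initially $\Phi(K)\le(2\sqrt d)^d$, and by~\eqref{eq:inv} we always have $\Phi(K)\ge r^d$. Fewer than $d$ equations are added. By Lemmas~\ref{lem:cut} and~\ref{lem:slice}, after $t$ cuts
\[
r^d\le\Phi(K)\le(2\sqrt d)^d\,(6d/r)^d\,0.93^t.
\]
So the scheme stops after $O(d\log(d/r))=O(d\log(n/\gamma))$ iterations, and then $A=\{\eta\}$. Each iteration solves at most two avoidance problems.

It remains to bound the size of the numbers. By Lemma~\ref{lem:inv}, we can choose $\beta$ in~\eqref{eq:beta} as an integral multiple of $rn^{-d-1}/(100d)$, and $|\beta|=O(n)$. The entries of $c$ are integers between $0$ and $2n$. So every constraint of $K$ has polynomial encoding length, with a bound that does not depend on the iteration. Hence $x$, $a$ and $h$ are computed in polynomial time.
\end{proof}

The scheme also supplies a gap that is known in advance.

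\begin{corollary}\label{cor:gap}
Let $U$ be a positive integer such that $U\nu$ is integral. Then $D\le Un^d$, and $1/(Un^d)$ is a gap. In particular, $O(d^2\log n+d\log U)$ avoidance problems suffice to compute the nucleolus.
\end{corollary}
\begin{proof}
Run with any gap, the scheme ends with $d$ independent equations for $\eta$. Their coefficient vectors are small and their right-hand sides are multiples of $1/U$. By Lemma~\ref{lem:label}, their determinant has absolute value $q\le n^d$. By Cramer's rule, all entries of $\eta$ and all excesses at $\eta$ are multiples of $1/(Uq)$.
\end{proof}

\section{Algorithms for Weighted Voting Games}\label{sec:algorithm}

We solve the avoidance problem by two dynamic programs, an exact one and an approximate one. Both rely on the following preparations.

\subsection{Bundling Players}

We use the binary splitting known from bounded knapsack problems~\cite{KPP}. For a type $i$, put $t:=\lfloor\log_2(n_i+1)\rfloor$. Form \emph{bundles} of $1,2,\ldots,2^{t-1}$ players of this type. Fewer than $2^t$ players remain, and we bundle them according to the binary expansion of their number. Every integer from $0$ to $n_i$ is the total size of some of these bundles, and each power of two occurs at most twice as a size.

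Number the bundles of all types by $1,\ldots,\ell$ in order of non-increasing size. Then
\[
\ell\le\min\{n,\,2d\log_2(n+1)\}.
\]
Let $z_j$ be the profile of bundle $j$, and let $b_j$ be its total weight. The profiles of the game are exactly the vectors $\sum_{j\in J}z_j$ with $J\subseteq\{1,\ldots,\ell\}$.

\subsection{Avoiding Two Labels}

The constraint $\ip az\notin F$ costs only a constant factor, by the familiar device of keeping a few representatives in each state.

\begin{lemma}\label{lem:three}
Consider an acyclic digraph with $M$ arcs in which every node is reachable from a source. Each arc has a length and an integral label, and both add up along paths. With $O(M)$ operations one can find, for every node $v$, a list of at most three paths from the source to $v$ with the following property. If $|F|\le2$ and $P$ is a path from the source to $v$ with label outside $F$, then some listed path has its label outside $F$ and is no longer than $P$.
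\end{lemma}
\begin{proof}
List the empty path at the source, and process the other nodes in topological order. The candidates at $v$ are the listed paths at its predecessors, each extended by an arc to $v$. List a shortest candidate and discard all candidates with its label. Do this three times, or until no candidate is left. Paths are stored by back pointers.

We prove the property by induction. Let the last arc of $P$ be $uv$, with label $g$. The property at $u$, applied to the set $F-g$, gives a candidate $P'$ at $v$ that has its label outside $F$ and is no longer than $P$. If a path with the label of $P'$ is listed, it is no longer than $P'$. Otherwise the list has three paths that are no longer than $P'$. Their labels differ, so one of them lies outside $F$.
\end{proof}

\subsection{Solving the Avoidance Problem Exactly}

For $0\le j\le\ell$ and $\rho\in\Z$ put
\[
\cF_j(\rho):=\{J\subseteq\{j+1,\ldots,\ell\}\,:\,b(J)\ge\rho\}.
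\]
The \emph{decision diagram} of the game has layers $0,\ldots,\ell$. The nodes of layer $j$ are the distinct families $\cF_j(W-b(I))$ with $I\subseteq\{1,\ldots,j\}$. For $j<\ell$, the node $\cF_j(\rho)$ has an arc to $\cF_{j+1}(\rho)$, which skips bundle $j+1$, and an arc to $\cF_{j+1}(\rho-b_{j+1})$, which takes it. The node determines this ordered pair of successors, and is determined by it. Paths from layer $0$ to layer $\ell$ correspond to sets of bundles, and the last node tells whether the set wins.

\begin{lemma}\label{lem:exact}
Let $B:=\min\{W,4d\Delta\}$, where $W$ and $\Delta$ may come from other representations as in Theorem~\ref{th:main}(i). The decision diagram has $O(\ell B)$ arcs and can be built with $O(\ell B\,d\log n)$ operations. After that, each avoidance problem can be solved exactly with $O(\ell B)$ operations.
\end{lemma}
\begin{proof}
The family $\cF_j(W-b(I))$ consists of the sets $J$ for which the bundles in $I\cup J$ form a winning coalition. So the diagram depends only on the game and the bundles, and we may bound its size in any representation.

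The last layer has two nodes. Fix $j<\ell$, and consider the nodes $\cF_j(\rho)$, $\rho=W-b(I)$, other than the empty family and the family of all sets. They have $1\le\rho\le W$, so there are at most $W$ of them. Now suppose that the weights are constant on types, and let $2^s$ be the size of bundle $j+1$. The sizes of all earlier bundles are multiples of $2^s$, so $\rho\equiv W\pmod{2^s}$. The later bundles have size at most $2^s$, so
\[
1\le\rho\le b_{j+1}+\dots+b_\ell\le d\Delta\cdot2(1+2+\dots+2^s)<4d\Delta\cdot2^s.
\]
This leaves at most $4d\Delta$ values of $\rho$. Hence every layer has at most $B+2$ nodes.

We build the diagram from the given weights by the interval method of~\cite{Behle,Abio}. For fixed $j$, the family $\cF_j(\rho)$ shrinks as $\rho$ grows. So the integers $\rho$ that give one family form an interval. In layer $\ell$ the intervals are $(-\infty,0]$ and $[1,\infty)$. For each layer we keep the intervals found so far in a balanced search tree. To find the node $\cF_j(\rho)$, we look up $\rho$. If it is not covered, we recursively find $\cF_{j+1}(\rho)$ and $\cF_{j+1}(\rho-b_{j+1})$, with intervals $I_0$ and $I_1$. We then create a node whose interval is $I_0\cap(I_1+b_{j+1})$. Starting from $\cF_0(W)$, every node is created once and causes two lookups. A layer has at most as many nodes as there are profiles, so a lookup takes $O(d\log n)$ comparisons.

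For an avoidance problem, give every arc that takes bundle $j$ the length $\ip{z_j}{x}$ and the label $\ip{a}{z_j}$. All other arcs get length and label zero. Apply Lemma~\ref{lem:three}. Paths with the same last node have the same value of $\nu$, so an optimal solution is among the at most six paths listed in layer $\ell$.
\end{proof}

\subsection{Solving the Avoidance Problem Approximately}

Here we round the payoffs and leave the weights intact, as in the approximation schemes for the knapsack problem~\cite{IK} and the least core~\cite{EGGW}.

\begin{lemma}\label{lem:approx}
For $0<\delta\le1$, the avoidance problem with error $\delta$ can be solved with $O(\ell^2/\delta)$ operations.
\end{lemma}
\begin{proof}
Put $\kappa_j:=\lfloor\ell\ip{z_j}{x}/\delta\rfloor$. Since $x$ is an allocation, these integers are non-negative and their sum is at most $\ell/\delta$. Build a digraph on pairs $(j,t)$, starting from the source $(0,0)$. From $(j-1,t)$ there is an arc to $(j,t)$ with length and label zero. There is also an arc to $(j,t+\kappa_j)$ with length $-b_j$ and label $\ip{a}{z_j}$. The digraph has $O(\ell^2/\delta)$ arcs. Apply Lemma~\ref{lem:three}. Among the sets of bundles listed at the nodes $(\ell,t)$ whose label lies outside $F$, return one of least excess.

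Let $J^\star$ be an optimal set of bundles. The list at $(\ell,\kappa(J^\star))$ contains a set $J$ with label outside $F$ and $b(J)\ge b(J^\star)$. So $J$ wins if $J^\star$ does. Since $\kappa(J)=\kappa(J^\star)$, the payoff of $J$ exceeds that of $J^\star$ by at most $\delta$. The same then holds for the excess.
\end{proof}

\subsection{Proving the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We have $d\le L$ and $\log n=O(L)$. By Corollary~\ref{cor:gap}, $n^{-d}$ is a gap and $D\le n^d$.

(i) Apply Theorem~\ref{th:scheme} with $\gamma=n^{-d}$. There are $O(d^2\log n)$ avoidance problems. By Lemma~\ref{lem:exact} they take $O(d^2\log n\cdot\ell B)$ operations in total, including the construction of the diagram. All other work is polynomial in $L$, and so is the length of all numbers.

(ii) Replacing $D_0$ by $\min\{D_0,n^d\}$, we may assume $\log D_0\le d\log n$. Apply Theorem~\ref{th:scheme} with $\gamma=1/D_0$. By Lemma~\ref{lem:approx}, each of the $O(d\log(nD_0))$ avoidance problems takes $O(\ell^2dD_0)$ operations on numbers of $L^{O(1)}$ bits.

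(iii) Take $\gamma=n^{-d}$ again. The set $\Z\setminus F$ is a union of at most three intervals. For each interval, minimize $\ip zx$ over the profiles with $\ip az$ in that interval, once with and once without the linear constraint that $z$ wins. One of these at most six optima solves the avoidance problem exactly. An integer program in $d$ variables can be solved in time $d^{O(d)}$ times a polynomial in its encoding length~\cite{Kannan}.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

All parts of Theorem~\ref{th:lower} follow from one reduction. An instance of \textsc{Subset Sum} consists of positive integers $g_1,\ldots,g_s\le T$, and asks whether some of them add up to $T$. In this section allocations are indexed by players.

\subsection{Constructing the Game}

Let $R=2^k$ be the least power of two with $R\ge T+2$. Put $Q:=(k+2)R$, and $u_j:=R+2^j$ for $j=0,\ldots,k-1$. The \emph{minor} players come in $m:=k+s+3$ disjoint \emph{blocks}.
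\begin{enumerate}[(1)]
\item One block has $k+2$ players of weight $R$.
\item For each $j=k-1,\ldots,0$, one block has two players of weight $u_j$, one player of each weight $u_{j+1},\ldots,u_{k-1}$, and $j$ players of weight $R$.
\item For each entry $g$ of the list $g_1,\ldots,g_s,T+1$, write $R-g=\sum_{j\in J}2^j$ with $J\subseteq\{0,\ldots,k-1\}$. One block has a player of weight $g$, a player of weight $u_j$ for each $j\in J$, and $k+1-|J|$ players of weight $R$.
\item The last block has a player of weight $T+1$ and a player of weight $Q-T$, called the \emph{key}.
\end{enumerate}
The key is heavier than every other minor player. Let $\bar w$ agree with $w$, except that the weight of the key is lowered by one. Then every block has $\bar w$-weight exactly $Q$.

Add $m$ \emph{major} players of weight $mQ$, and put $W:=(m+1)Q$. The minor players weigh $mQ+1<W$ in total. So a coalition wins if and only if it contains at least two major players, or one major player and minor players of total weight at least $Q$.

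For $\theta\in\R$, let $x^\theta$ give $(1-\theta)/m$ to each major player and $\theta\bar w_i/(mQ)$ to each minor player $i$. For $\theta\in[0,1]$ this is an allocation. If $S$ has $t$ major players, and minor players of total $\bar w$-weight $\omega$, then
\begin{equation}\label{eq:payoff}
x^\theta(S)=\frac tm+\theta\,\frac{\omega-tQ}{mQ}.
\end{equation}

\subsection{Determining the Nucleolus}

\begin{lemma}\label{lem:reduction}
The nucleolus is $x^0$ if the instance of \textsc{Subset Sum} has a solution. Otherwise it is $x^{\theta^\star}$, where $\theta^\star:=Q/(2Q+1)$.
\end{lemma}
\begin{proof}
All excesses at $x^0$ are at least $1/m-1$. The same must hold at $\eta$, so
\begin{equation}\label{eq:win}
\eta(S)\ge1/m\qquad\text{for every winning coalition }S.
\end{equation}
Pairing the major players with the blocks partitions $N$ into $m$ winning coalitions. Each of them therefore receives exactly $1/m$. Let $\theta\in[0,1]$ be the total payoff of the minor players. Players of equal weight have equal payoffs, so each major player receives $(1-\theta)/m$ and each block receives $\theta/m$. In the order given above, each block contains at most one weight that does not occur in an earlier block. So these conditions determine all payoffs. They hold for $x^\theta$, and hence $\eta=x^\theta$.

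Suppose that the instance has a solution. The corresponding players together with the key have weight $Q$ and $\bar w$-weight $Q-1$. With one major player they win, and by~\eqref{eq:payoff} they receive $1/m-\theta/(mQ)$. So~\eqref{eq:win} forces $\theta=0$.

Suppose that there is no solution. Apart from the $s$ players that represent $g_1,\ldots,g_s$, all minor players weigh more than $T$. So no set of minor players that contains the key has weight exactly $Q$. Consequently, every set of minor players of weight at least $Q$ has $\bar w$-weight at least $Q$.

We apply Lemma~\ref{lem:mu} to the line $A=\{x^\tau:\tau\in\R\}$. By~\eqref{eq:payoff}, a coalition is free exactly when $\omega\ne tQ$. Let $\tau\in[0,1]$. A free winning coalition with $t=1$ has $\omega\ge Q+1$. Equality is attained by taking the first block and exchanging one of its players for a player of weight $u_0=R+1$. A coalition with $t\ge2$ receives at least $2(1-\tau)/m$, with equality for the free coalition of two major players. Losing coalitions have non-negative excess. Therefore
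\[
\mu(x^\tau)=\frac1m\min\Big\{1+\frac{\tau}{Q},\ 2-2\tau\Big\}-1.
\]
This function has the unique maximizer $\tau=\theta^\star$, so Lemma~\ref{lem:mu} gives $\theta=\theta^\star$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
The game has $n\le m(k+3)$ players and is built in polynomial time. In both cases of Lemma~\ref{lem:reduction}, $D$ divides $D_0:=m(2Q+1)$. Moreover,
\[
\Delta\le W\le D_0\le T\cdot\mathrm{poly}(s,\log T).
\]

(i) Abboud, Bringmann, Hermelin and Shabtay~\cite{ABHS} proved that, under SETH, for every $\varepsilon'>0$ there is $\delta'>0$ such that \textsc{Subset Sum} cannot be solved in time $O(T^{1-\varepsilon'}2^{\delta's})$. An algorithm as in (i), where we may assume $\varepsilon<1$, would solve it in time $T^{1-\varepsilon}\mathrm{poly}(s,\log T)$. This contradicts their theorem for $\varepsilon'=\varepsilon/2$.

(ii) If the instance has a solution, then $D=m\le n$, and the assumed algorithm stops within a fixed polynomial in $n$ and $L$. Run it for that many steps, and accept if and only if it has stopped with output $x^0$. This decides \textsc{Subset Sum} in polynomial time.

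(iii) The $\ell_1$-distance between $x^0$ and $x^{\theta^\star}$ is $2\theta^\star$. Instances with bounded $T$ are easy, so we may assume $\theta^\star>\alpha$. Then a vector within distance $\alpha$ of $\eta$ is closer to $\eta$ than to the other candidate, which decides the instance.
\end{proof}

The proof explains why $D_0$ cannot simply be guessed by doubling. Even for an allocation with denominator at most $n$, such as $x^0$, it is $\mathcal{NP}$-hard to check whether it is the nucleolus.

\section{Generalizations of the Results}

In the \emph{intersection} of $q$ weighted voting games, a coalition wins if it wins in each of them. Pashkovich~\cite{Pashkovich} obtains pseudo-polynomial time for constant $q$, and polynomial time for $q=O(\log n)$ with bounded thresholds. The following corollary contains both statements. It also shows that the problem is fixed-parameter tractable in $q$ and $\Delta$, whatever the thresholds are. The types are now the classes of players with the same vector of $q$ weights.

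\begin{corollary}
The nucleolus of the intersection of $q$ weighted voting games with thresholds $W_1,\ldots,W_q$, largest weight $\Delta$ and $d$ types can be computed in time
\[
L^{O(1)}\cdot\prod_{i=1}^q\big(\min\{W_i,4d\Delta\}+2\big)\le(\Delta+1)^{O(q^2)}\cdot L^{O(1)}.
\]
It can also be computed in time $d^{O(d)}\cdot L^{O(1)}$.
\end{corollary}
\begin{proof}
Build the $q$ decision diagrams on the same bundles, and take their product layer by layer. By the proof of Lemma~\ref{lem:exact}, each layer has at most $\prod_i(\min\{W_i,4d\Delta\}+2)$ nodes. The last node of a path determines its value. So Lemma~\ref{lem:three} solves the avoidance problem exactly, and Theorem~\ref{th:scheme} applies with $\gamma=n^{-d}$. The inequality follows from $d\le(\Delta+1)^q$. For the last claim, use $q$ winning constraints in the integer programs from the proof of Theorem~\ref{th:main}(iii).
\end{proof}

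\begin{thebibliography}{99}\small

\bibitem{ABHS} A.~Abboud, K.~Bringmann, D.~Hermelin, and D.~Shabtay. SETH-based lower bounds for Subset Sum and Bicriteria Path. \emph{ACM Trans. Algorithms}, 18(1), 2022. arXiv:1704.04546.

\bibitem{Abio} I.~Ab\'{\i}o, R.~Nieuwenhuis, A.~Oliveras, E.~Rodr\'{\i}guez-Carbonell, and V.~Mayer-Eichberger. A new look at BDDs for pseudo-Boolean constraints. \emph{J. Artif. Intell. Res.}, 45:443--480, 2012.

\bibitem{Behle} M.~Behle. On threshold BDDs and the optimal variable ordering problem. \emph{J. Comb. Optim.}, 16:107--118, 2008.

\bibitem{EE} D.~Ebert and A.~Ellerbrock. Nucleolus computation by non-zero-constrained optimization. Preprint, 2026.

\bibitem{EGGW} E.~Elkind, L.~A. Goldberg, P.~W. Goldberg, and M.~Wooldridge. On the computational complexity of weighted voting games. \emph{Ann. Math. Artif. Intell.}, 56(2):109--131, 2009.

\bibitem{EP} E.~Elkind and D.~V. Pasechnik. Computing the nucleolus of weighted voting games. In \emph{Proc. SODA}, pages 327--335, 2009.

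\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{IK} O.~H. Ibarra and C.~E. Kim. Fast approximation algorithms for the knapsack and sum of subset problems. \emph{J. ACM}, 22(4):463--468, 1975.

\bibitem{Jiang} H.~Jiang. Minimizing convex functions with rational minimizers. \emph{J. ACM}, 70(1), 2023. arXiv:2007.01445.

\bibitem{Kannan} R.~Kannan. Minkowski's convex body theorem and integer programming. \emph{Math. Oper. Res.}, 12(3):415--440, 1987.

\bibitem{KPP} H.~Kellerer, U.~Pferschy, and D.~Pisinger. \emph{Knapsack Problems}. Springer, 2004.

\bibitem{KhT} L.~G. Khachiyan and M.~J. Todd. On the complexity of approximating the maximal inscribed ellipsoid for a polytope. \emph{Math. Program.}, 61:137--159, 1993.

\bibitem{KT} J.~K\"onemann and J.~Toth. A general framework for computing the nucleolus via dynamic programming. In \emph{Proc. SAGT}, 2020. arXiv:2005.10853.

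\bibitem{LXF} T.~Lu, H.~Xiao, and Q.~Fang. Flow games with public arcs: the least core and the nucleolus. arXiv:2606.23288, 2026.

\bibitem{MPS} M.~Maschler, B.~Peleg, and L.~S. Shapley. Geometric properties of the kernel, nucleolus, and related solution concepts. \emph{Math. Oper. Res.}, 4(4):303--338, 1979.

\bibitem{Pashkovich} K.~Pashkovich. Computing the nucleolus of weighted voting games in pseudo-polynomial time. \emph{Math. Program.}, 195:1123--1133, 2022. arXiv:1810.02670.

\bibitem{Schmeidler} D.~Schmeidler. The nucleolus of a characteristic function game. \emph{SIAM J. Appl. Math.}, 17(6):1163--1170, 1969.

\bibitem{TKE} S.~P. Tarasov, L.~G. Khachiyan, and I.~I. Erlikh. The method of inscribed ellipsoids. \emph{Soviet Math. Dokl.}, 37:226--230, 1988.

\end{thebibliography}
\end{document}
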